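\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[First recurrence time]{A doubly exponential lower bound for the first recurrence time of random spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

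\begin{abstract}
Let $H$ be the XXZ Hamiltonian on a chain of $n$ qubits, whose couplings and fields are independent Gaussian variables with arbitrary bounded means and arbitrary fixed positive variances. We prove that with probability $1-n^{-c}$, the evolution $e^{-\ii tH}$ stays a constant distance away from all scalar unitaries at every time
$$C/n\le t\le \exp(\exp(n^{1/3})).$$
The first Poincar\'e recurrence time is therefore doubly exponential in a power of $n$, although $H$ is local, time independent and has only $3n-2$ random parameters. Earlier doubly exponential lower bounds for typical systems either concern the long-time average spacing of recurrences, or use at least exponentially many random variables. The proof rests on a joint small ball estimate for about $\log t$ eigenphases. As an application, we obtain a lower bound on the approximate circuit complexity of $e^{-\ii tH}$ which holds without exception throughout an explicit, doubly exponentially long time window.
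\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hermitian operator on $(\mathbb C^2)^{\otimes n}$ and let $U_t=e^{-\ii tH}$. We compare unitaries up to a global phase, in operator norm:
$$\dd(U,W):=\min_{\varphi\in\RR}\|U-e^{\ii\varphi}W\|.$$
The quantum recurrence theorem \cite{BL} says that $U_t$ comes back arbitrarily close to the identity. By Dirichlet's approximation theorem, $\dd(U_t,I)\le\epsilon$ for some $1\le t\le (C/\epsilon)^{2^n}$.

We are interested in the converse question. If $H$ is a typical interacting \emph{local} Hamiltonian, does one have to wait a doubly exponentially long time for the first return? This is the accepted heuristic \cite{Peres}, and it is part of the Brown--Susskind picture of the evolution of circuit complexity \cite{BS}. The heuristic treats the $2^n$ eigenvalues as independent, but for a chain they are functions of $O(n)$ couplings. The interaction has to enter any proof, since a free fermion chain returns by time $e^{O(n\log n)}$.

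One line of work studies the \emph{average} recurrence time. Campos Venuti \cite{CV} and Riddell, Pagliaroli and Alhambra \cite{RPA} estimated it under non-resonance assumptions on the spectrum. Lee, Pilatowsky-Cameo and Choi \cite{LPC} recently verified these assumptions for almost every local Hamiltonian. They deduced that typical product states have average recurrence time $\exp(\exp(\Omega(n)))$, and exponential complexity at most times. Here the average is over $[0,T]$ with $T\to\infty$, so an early return is not excluded.

A second line of work treats the \emph{first} recurrence, in models with much more randomness. Oszmaniec, Kotowski, Horodecki and Hunter-Jones \cite{OKHH} proved that it occurs at a doubly exponential time for random circuits and stochastic Hamiltonians, which are resampled as time goes on. Kotowski and Oszmaniec \cite{KO} proved general upper bounds, and a matching lower bound when the eigenvalues of $H$ are independent. They list the case of local non-commuting Hamiltonians as an open problem; see also the open problems in \cite{KOH}.

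In this work we prove a doubly exponential lower bound for the first recurrence time of an interacting nearest-neighbour chain, at every strength of disorder and interaction. We know of no earlier superexponential lower bound for a typical Hamiltonian of this kind.

\subsection{Statement of the main estimates}

Write $X_j,Y_j,Z_j$ for the Pauli matrices at site $j$.

\begin{definition}\label{def:model}
Fix $B\ge1$. The random XXZ chain is
$$H=\sum_{j=1}^{n-1}\Big(J_j(X_jX_{j+1}+Y_jY_{j+1})+\Delta_jZ_jZ_{j+1}\Big)+\sum_{j=1}^nh_jZ_j,$$
where the $J_j,\Delta_j,h_j$ are independent Gaussian variables with means in $[-B,B]$ and variances in $[B^{-1},B]$.
\end{definition}

Up to an additive constant and conjugation by a diagonal unitary, every nearest-neighbour Hamiltonian on the chain that commutes with $\sum_jZ_j$ has this form. The definition covers any such chain with bounded couplings, for instance the Heisenberg chain, after a small fixed Gaussian perturbation.

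Throughout, $\epsilon\in(0,\sqrt2)$ is fixed, the constants $C,c>0$ depend only on $B$ and $\epsilon$, and $n$ is large in terms of $B$ and $\epsilon$.

\begin{theorem}\label{thm:main}
With probability at least $1-n^{-c}$, the random XXZ chain satisfies
$$\dd(U_t,I)>\epsilon\qquad\text{for all }\ C/n\le t\le\exp(\exp(n^{1/3})).$$
\end{theorem}

The lower limit is needed because $\|H\|=O(n)$ with high probability, so that $U_t$ has not yet left the neighbourhood of $I$ at time $c/n$. If $t_{\rm rec}$ is the first $t\ge C/n$ with $\dd(U_t,I)\le\epsilon$, then with high probability
\begin{equation}\label{eq:twosided}
n^{1/3}\le\log\log t_{\rm rec}\le n\log2+C.
\end{equation}
The main estimate behind Theorem \ref{thm:main} is a small ball bound around an arbitrary unitary. Put
$$\mathcal T:=\big[\exp(n^{1/4}),\ \exp(\exp(n^{1/3}))\big].$$

\begin{theorem}\label{thm:smallball}
There is an event $\mathcal G\subset\{\|H\|\le n^2\}$ with $\PP(\mathcal G)\ge1-n^{-c}$ such that for every $t\in\mathcal T$ and every deterministic unitary $W$,
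$$\PP\big(\mathcal G\cap\{\dd(U_t,W)\le\epsilon\}\big)\le t^{-4}.$$
\end{theorem}

\subsection{Applications: circuit complexity and symmetry breaking}

Let $\operatorname{Comp}_\epsilon(U)$ be the least number of gates in a circuit $W$ with $\dd(U,W)\le\epsilon$. A gate is an arbitrary unitary on an arbitrary pair of the $n$ qubits.

\begin{theorem}\label{thm:complexity}
With probability at least $1-n^{-c}$,
$$\operatorname{Comp}_\epsilon(U_t)\ge\frac{c\log t}{\log(n\log t)}\qquad\text{for all }t\in\mathcal T.$$
In particular $\operatorname{Comp}_\epsilon(U_t)\ge cn^{-1/3}\exp(n^{1/3})$ for every $t\in[T^{1/2},T]$, where $T=\exp(\exp(n^{1/3}))$.
\end{theorem}

\begin{proof}
This is the usual counting argument, as in \cite{OKHH,LPC}. Choose $\delta>0$ with $\epsilon+2\delta<\sqrt2$. Take a grid in $\mathcal T$ of spacing $\delta n^{-2}$ that contains the right endpoint. The circuits with at most $s$ gates have a $\delta$-net of size $\exp(Cs\log(ns))$. This size is at most $t$ for $s=s(t):=\lfloor c\log t/\log(n\log t)\rfloor$.

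Suppose that $\mathcal G$ holds and $\operatorname{Comp}_\epsilon(U_t)\le s(t)$. At the next grid point $t'\ge t$, the unitary $U_{t'}$ is within $\epsilon+2\delta$ of the net for $s(t')$ gates. By Theorem \ref{thm:smallball}, this happens for some $t'$ with probability at most $\sum_{t'}(t')^{-3}\le Cn^2\exp(-2n^{1/4})$.
\end{proof}

The conservation of $\sum_jZ_j$ need not be exact. The perturbations below are very small, but they are large compared with $1/t$ at the times of main interest.

\begin{theorem}\label{thm:perturb}
Theorems \ref{thm:main} and \ref{thm:complexity} remain true for $H+V$, where $V$ is any deterministic Hermitian operator with $\|V\|\le\exp(-n^{50})$.
\end{theorem}

Three questions remain open. First, the expected order of $\log\log t_{\rm rec}$ is $n$, and we do not close the gap in \eqref{eq:twosided}. Second, we treat recurrence of the operator $U_t$, and not of a prescribed initial state. Third, we do not treat symmetry breaking terms of constant size.

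\subsection{Proof techniques and main difficulties}

We prove a joint small ball bound for several eigenvalues and then take a union bound over a net. Han \cite{Han} uses this scheme to exclude approximate linear relations among a fixed number of eigenvalues of a Wigner matrix. Here the bound has to be smaller than $1/t$, so we need $K\asymp\log t$ eigenvalues $E_\sigma$. Their number can be far larger than the number of random variables.

A Fourier expansion leads to oscillatory integrals with phases $t\sum_\sigma\nu_\sigma E_\sigma$, $\nu\in\mathbb Z^K$. The first difficulty is that so many functions can only be told apart by derivatives of some high order $k$. A lower bound on one such derivative gives decay $t^{-c/k}$, as in \cite{CCW}, which is not enough. We repeat the sublevel set argument $Ck$ times along successive level sets, and the gains multiply. The repetition can stop early only if the tensor of $k$-th derivatives is close to an algebraic set of dimension $o(K)$. By Warren's theorem this concerns only $e^{o(K)}$ vectors $\nu$.

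The second difficulty is to find $K$ eigenvalues whose $k$-th derivatives are quantitatively independent. We place one localized particle in each of $k$ consecutive blocks, with $q$ choices per block, so $K=q^k$. When the blocks are nearly decoupled, the leading term of the matrix of mixed derivatives is a tensor product, and its determinant can be computed. The real couplings are not small, however, and perturbation theory cannot reach them because of resonances with the rest of the spectrum. We therefore turn the couplings on along a complex curve, and add an imaginary potential at the ends of the blocks. This removes all resonances except those very close to the real axis. A harmonic measure argument then carries the lower bound to most real couplings.

\subsection{Notation and preliminary facts}

Let $N_j=(1-Z_j)/2$ and $S_j=(X_jX_{j+1}+Y_jY_{j+1})/2$. We drop a scalar from $H$, which does not affect $\dd$, and write
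$$H=H(x)=\sum_ja_jS_j+\sum_ju_jN_jN_{j+1}+\sum_jw_jN_j,\qquad x=(a,u,w)\in\RR^{3n-2}.$$
Here $a_j=2J_j$, $u_j=4\Delta_j$ and $w_j=-2(h_j+\Delta_{j-1}+\Delta_j)$, with $\Delta_0=\Delta_n=0$. Given $u$, the $a_j$ and $w_j$ are independent Gaussian variables with variances in $[c,C]$. The event $\mathcal K:=\{|x|_\infty\le\log n\}$ has probability at least $1-n^{-10}$.

The operator $H(x)$ conserves the particle number $\sum_jN_j$. In the standard basis it is a symmetric matrix, also for complex $x$. For an interval $I$, let $H_I$ be the sum of the terms supported in $I$. Its restriction to one particle is the Jacobi matrix $A_I$ with diagonal entries $w_j$ and off-diagonal entries $a_j$.

\begin{fact}[Wegner and Minami estimates, see \cite{CGK}]\label{fact:WM}
Let $A$ be a fixed Hermitian $m\times m$ matrix plus a real diagonal matrix with independent entries, whose densities are bounded by $C$. An interval of length $\eta$ contains an eigenvalue of $A$ with probability $O(m\eta)$, and at least two eigenvalues with probability $O(m^2\eta^2)$.
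\end{fact}

\begin{fact}[Warren \cite{Warren}]\label{fact:warren}
Let $M\ge P$. On the set where none of them vanishes, $M$ real polynomials of degree at most $k$ in $P$ variables have at most $(4ekM/P)^P$ sign patterns.
\end{fact}

We also use that small changes of coordinates hardly change the law of $x$.

\begin{lemma}\label{lem:flow}
Let $\Phi_\theta$, $0\le\theta\le\theta_0$, be a continuous family of maps that change only $p$ coordinates, by $x_j\mapsto\alpha_j(\theta)x_j+\beta_j(\theta)$. Assume $|\alpha_j-1|\le(p\log^2n)^{-1}$ and $|\beta_j|\le(p\log n)^{-1}$. Then every Borel set $\mathcal B\subset\mathcal K$ satisfies
$$\PP(x\in\mathcal B)\le C\theta_0^{-1}\,\EE\big|\{\theta\in[0,\theta_0]:\Phi_\theta x\in\mathcal B\}\big|.$$
\end{lemma}

\begin{proof}
The partial derivatives of the logarithm of the density of $x$ are $O(1+|x|_\infty)$. If $\Phi_\theta x\in\mathcal K$, each of the $p$ coordinates has moved by $O(1/(p\log n))$, so the densities at $x$ and $\Phi_\theta x$ are comparable. The Jacobian of $\Phi_\theta$ is bounded. Hence $\PP(x\in\mathcal B)\le C\PP(\Phi_\theta x\in\mathcal B)$. Now average over $\theta$.
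\end{proof}

\subsection{Plan of the paper}
Section \ref{sec:phases} proves a small ball estimate under a nondegeneracy condition. Section \ref{sec:one} contains two estimates for Jacobi matrices, which are used in Section \ref{sec:nondeg} to verify that condition. Section \ref{sec:end} treats short times and completes the proofs.

\section{Small ball probability for many eigenphases}\label{sec:phases}

In this section $H(x)$, $x\in\RR^{3n-2}$, is any affine family of Hermitian matrices with $\|\partial_jH\|\le1$. We fix integers $k\ge2$ and $q$ with $k^2\log^2n\le q\le n$, and put $K=q^k$. Given disjoint sets $\mathcal C_1,\dots,\mathcal C_k$ of $q$ coordinates each, we write $\mathcal C=\bigcup_b\mathcal C_b$ and
$$Tf:=(\partial_{j_1}\cdots\partial_{j_k}f)_{j\in\mathcal C_1\times\dots\times\mathcal C_k}.$$
This is a vector with $K$ entries. All cubes are parallel to the axes.

\begin{definition}\label{def:nondeg}
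A point $x_0$ is $(k,q,\Lambda)$-nondegenerate if the following holds after restriction to some subspace that is invariant under every $H(x)$.
\begin{enumerate}
\item $H(x_0)$ has $K$ distinct simple eigenvalues $E_\sigma$, each at distance at least $e^{-\Lambda}$ from the rest of the spectrum.
\item For some $\mathcal C_1,\dots,\mathcal C_k$, the $K\times K$ matrix $\mathbb M$ with columns $TE_\sigma(x_0)$ has a square submatrix $\mathbb M'$ of order at least $(1-1/\log n)K$ with $\|(\mathbb M')^{-1}\|_{\infty\to\infty}\le e^\Lambda$.
\end{enumerate}
\end{definition}

The goal of this section is the following deterministic estimate.

\begin{theorem}\label{thm:phases}
Assume $q\le\Lambda\le K^{1/4}$ and $20\log t\le K\le40\log t$. Let $\mathcal Q$ be a cube of side $\rho=e^{-\Lambda^2}$ that contains a $(k,q,\Lambda)$-nondegenerate point $x_0$. Then for every unitary $W$,
$$\vol\{x\in\mathcal Q:\dd(e^{-\ii tH(x)},W)\le\epsilon\}\le t^{-5}\vol\mathcal Q.$$
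\end{theorem}

We start with the sublevel set estimate. The set $\mathcal Z$ in it does not depend on $f$.

\begin{lemma}\label{lem:sublevel}
Let $1\le r\le q/k$ and $P=\lceil Ckrq^{k-1}\rceil$. There is a set $\mathcal Z\subset\RR^K$, a union of at most $(kq+1)^r$ images of polynomial maps $\RR^P\to\RR^K$ of degree at most $k$, with the following property. Let $f$ be a real polynomial of degree at most $N$ on $\RR^{\mathcal C}$, let $\mathcal Q\subset\RR^{\mathcal C}$ be a cube of side $\rho$, and let $\delta>0$, $\tau>1$. Then
$$\vol\{x\in\mathcal Q:|\nabla f(x)|_\infty\le\delta,\ \dist_\infty(Tf(x),\mathcal Z)>\delta\tau^{k-1}\}\le(qN)^{Ckr^2}(\rho\tau)^{-r}\vol\mathcal Q.$$
\end{lemma}

\begin{proof}
Fix $x$ with $|\nabla f(x)|_\infty\le\delta$. We construct rational functions $G_1,G_2,\dots$ that are regular at $x$, and distinct coordinates $i_1,i_2,\dots$ called pivots. The Jacobian $\mathcal J_l=\det(\partial_{i_a}G_b)_{a,b\le l}$ will be nonzero at $x$. We set $\mathcal J_0=1$.

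Suppose that $l$ pivots have been chosen. For a non-pivot coordinate $j$ define
$$\mathcal D_jF:=\mathcal J_l^{-1}\det\frac{\partial(G_1,\dots,G_l,F)}{\partial(x_{i_1},\dots,x_{i_l},x_j)}.$$
Near $x$, the level set of $(G_1,\dots,G_l)$ through $x$ is a graph: each pivot coordinate $x_i$ is a function $\phi_i$ of the non-pivot coordinates. The operator $\mathcal D_j$ is the $j$-th partial derivative along this graph. Consider the inequalities
\begin{equation}\label{eq:chain}
|\mathcal D_{j_p}\cdots\mathcal D_{j_2}\partial_{j_1}f(x)|\le\delta\tau^{p-1},\qquad1\le p\le k,\quad j_b\in\mathcal C_b\text{ not a pivot}.
\end{equation}
They hold for $p=1$. If they all hold, we stop. Otherwise we take one that fails with $p$ minimal, and set
$$G_{l+1}=\mathcal D_{j_{p-1}}\cdots\mathcal D_{j_2}\partial_{j_1}f,\qquad i_{l+1}=j_p,\qquad\theta_{l+1}=\delta\tau^{p-2}.$$
Then
\begin{equation}\label{eq:gain}
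|G_{l+1}(x)|\le\theta_{l+1},\qquad|\mathcal J_{l+1}(x)|>\tau\theta_{l+1}|\mathcal J_l(x)|.
\end{equation}

\emph{Points where we stop with fewer than $r$ pivots.} Expand the derivative in \eqref{eq:chain} for $p=k$ by the chain rule, and write $\partial_{j_S}=\prod_{b\in S}\partial_{j_b}$. The result is $\partial_{j_1}\cdots\partial_{j_k}f$ plus the sum of the terms
$$\big(\partial_{j_{[k]\setminus S}}\partial_{m_1}\cdots\partial_{m_v}f\big)\prod_{a=1}^v\partial_{j_{S_a}}\phi_{m_a}.$$
Here $S\subset\{2,\dots,k\}$ is nonempty, $\{S_1,\dots,S_v\}$ is a partition of $S$, and $m_1,\dots,m_v$ are pivots. Each term has at most $k$ factors. Regard all these factors as free variables, together with the entries of $Tf(x)$ that have a pivot index. The number of variables is at most
$$\big((q+r+1)^k-q^k\big)+r(q+1)^{k-1}+rq^{k-1}\le P,$$
because $kr\le q$. By \eqref{eq:chain}, $Tf(x)$ is within $\delta\tau^{k-1}$ of the image of a polynomial map of degree at most $k$ in these variables. The map depends only on the set of pivots. We let $\mathcal Z$ be the union of these images over all sets of fewer than $r$ pivots.

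\emph{Points where we reach $r$ pivots.} There are at most $(kq^k)^r$ sequences of choices, and each determines the $G_l$, $i_l$ and $\theta_l$. Let the degree of a rational function be the larger of the degrees of its numerator and denominator in lowest terms. The definition of $\mathcal D_j$ gives $\deg\mathcal D_jF\le2\deg F+4\sum_{b\le l}\deg G_b$. By induction all $G_l$ have degree at most $N':=N(5r2^k)^r$.

Fix a sequence of choices and the values of the non-pivot coordinates. By B\'ezout's theorem, the map $(G_1,\dots,G_r)$ takes each value at no more than $(N')^r$ points where it is regular and $\mathcal J_r\ne0$. By \eqref{eq:gain} it sends our set into a box of volume $\prod_l2\theta_l$, and its Jacobian there is at least $\tau^r\prod_l\theta_l$ in modulus. The area formula bounds the $r$-dimensional volume of the set by $(2N'/\tau)^r$. Integrating over the other coordinates and summing over the choices proves the lemma.
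\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
We will use that $k\log n\le\Lambda^{1/2}$ and that $\exp(\Lambda^3)=t^{o(1)}$.

\emph{Step 1: reduction to phases.} On the complex polydisc of radius $r_0=e^{-\Lambda}/(12n)$ about $x_0$, we have $\|H(x)-H(x_0)\|\le e^{-\Lambda}/4$. So $E_\sigma$ and its Riesz projection $\Pi_\sigma$ are holomorphic there, with $|E_\sigma(x)-E_\sigma(x_0)|\le1$ and $\|\Pi_\sigma\|\le2$. For $|x-x_0|_\infty\le2\rho$, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|\partial^\alpha E_\sigma(x)|\le|\alpha|!\,e^{2|\alpha|\Lambda}\quad(|\alpha|\ge1),\qquad\|\Pi_\sigma(x)-\Pi_\sigma(x_0)\|=o(1).
\end{equation}
Suppose that $x\in\mathcal Q$ and $\|e^{-\ii tH(x)}-e^{\ii\varphi}W\|\le\epsilon$. Testing on eigenvectors gives
$$\Re\big(e^{\ii tE_\sigma(x)+\ii\varphi}\tr(\Pi_\sigma(x)W)\big)\ge1-\epsilon^2/2>0.$$
The left side stays positive if we replace $\Pi_\sigma(x)$ by $\Pi_\sigma(x_0)$, and $\varphi$ by a point of a net of size $C$. It therefore suffices to show that, for arbitrary constants $\theta_\sigma$, the set
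$$\mathcal A:=\{x\in\mathcal Q:\cos(tE_\sigma(x)+\theta_\sigma)>0\text{ for all }\sigma\}$$
has volume at most $t^{-6}\vol\mathcal Q$.

Fix a trigonometric polynomial $\chi\ge0$ with mean at most $2/3$, such that $\chi\ge1$ wherever $\cos\ge0$. Its degree $s$ is an absolute constant, and its Fourier coefficients have modulus at most $2/3$. For $\nu\in\{-s,\dots,s\}^K$ put $f_\nu=\sum_\sigma\nu_\sigma E_\sigma$. Let $v\in\RR^{\mathcal C}$ have independent coordinates with a fixed smooth density supported in $[-1,1]$. Let $\mathcal Q'$ be $\mathcal Q$ enlarged by $t^{-1/2}$ on every side, so $\vol\mathcal Q'\le2\vol\mathcal Q$. Then
\begin{equation}\label{eq:fourier}
\begin{aligned}
\vol\mathcal A&\le\int_{\mathcal Q'}\EE_v\prod_\sigma\chi\big(tE_\sigma(x+t^{-1/2}v)+\theta_\sigma\big)\,dx\\
&\le(2/3)^K\sum_\nu\int_{\mathcal Q'}\big|\EE_ve^{\ii tf_\nu(x+t^{-1/2}v)}\big|\,dx.
\end{aligned}
\end{equation}

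\emph{Step 2: exceptional frequencies.} Put $C_0=40\log(2s+1)+7$ and $r=\lceil8k(C_0+1)\rceil$. Take $\mathcal Z$ and $P$ from Lemma \ref{lem:sublevel}, so that $P\le CK/\log^2n$. Call $\nu$ exceptional if $\dist_\infty(\mathbb M\nu,\mathcal Z)<e^{-\Lambda}/4$.

To count these vectors, fix one of the polynomial maps that define $\mathcal Z$. Fix also the at most $K/\log n$ entries of $\nu$ outside the columns of $\mathbb M'$. Applying $(\mathbb M')^{-1}$, we find polynomials $\Psi_\sigma$ of degree at most $k$ such that the remaining entries satisfy $|\nu_\sigma-\Psi_\sigma(z)|\le1/4$ for some $z\in\RR^P$. These entries are determined by the signs of the nonzero numbers $\Psi_\sigma(z)-j-\frac12$, $-s\le j<s$. By Fact \ref{fact:warren}, the number of exceptional $\nu$ is at most
$$(kq+1)^r(2s+1)^{K/\log n}(8eskK/P)^P=e^{o(K)}.$$
Since $K\ge20\log t$, they contribute at most $t^{-7}\vol\mathcal Q$ to \eqref{eq:fourier}.

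\emph{Step 3: other frequencies, small gradient.} Suppose that $\nu$ is not exceptional. Let $f$ be the Taylor polynomial of $f_\nu$ of degree $K$ at $x_0$. On the polydisc of radius $3\rho$ we have $|f-f_\nu|\le2sK(3\rho/r_0)^{K}$. So on $\mathcal Q'$, the derivatives of $f-f_\nu$ of order at most $k$ are bounded by $1/t$. By \eqref{eq:cauchy}, $|Tf_\nu(x)-\mathbb M\nu|_\infty\le e^{-\Lambda^2/2}$ on $\mathcal Q'$. Hence
$$\dist_\infty(Tf(x),\mathcal Z)\ge e^{-\Lambda}/8>2t^{-1/8}\qquad\text{on }\mathcal Q'.$$
Fix the coordinates outside $\mathcal C$, and apply Lemma \ref{lem:sublevel} with $\delta=2t^{-1/4}$ and $\tau=t^{1/(8k)}$. The set of $x\in\mathcal Q'$ with $\max_{j\in\mathcal C}|\partial_jf_\nu(x)|\le t^{-1/4}$ has relative volume at most
$$(qK)^{Ckr^2}\rho^{-r}t^{-r/(8k)}\le e^{\Lambda^3}t^{-C_0-1}\le t^{-C_0}.$$

\emph{Step 4: other frequencies, large gradient.} Suppose that $|\partial_jf_\nu(x)|>t^{-1/4}$ for some $j\in\mathcal C$. Regard $tf_\nu(x+t^{-1/2}v)$ as a function of $v_j\in[-1,1]$. By \eqref{eq:cauchy} its first derivative is at least $t^{1/4}/2$ in modulus, and each higher derivative of fixed order is at most $t^{o(1)}$. A fixed number of integrations by parts bounds the last integrand in \eqref{eq:fourier} by $t^{-C_0}$.

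Thus the non-exceptional $\nu$ contribute at most $4(2s+1)^Kt^{-C_0}\vol\mathcal Q\le4t^{-7}\vol\mathcal Q$. This completes the proof.
\end{proof}

\section{One-particle estimates}\label{sec:one}

Throughout this section $\log^2n\le\ell\le n$.

\subsection{Localization}
The first lemma is a form of one-dimensional Anderson localization \cite{KS}. Since the hopping terms are Gaussian, the fractional moment method \cite{AM} gives a short proof.

\begin{lemma}\label{lem:loc}
Condition on any $u$ with $|u|_\infty\le\log n$, and let $I$ be an interval of $\ell$ sites. With probability at least $1-e^{-c\ell}$, the matrix $A_I$ has at least $3\ell/4$ real orthonormal eigenvectors whose first and last entries are at most $e^{-c\ell}$ in modulus.
\end{lemma}

\begin{proof}
Let $I=[1,\ell]$ and $G_I=(A_I-E)^{-1}$ with $E$ real. The compression of $G_I$ to two sites $i,j$ is the inverse of $\operatorname{diag}(w_i,w_j)$ plus a Hermitian matrix that does not depend on $w_i,w_j$. The same holds for one site. So Fact \ref{fact:WM} gives $\EE_w|G_I(i,j)|^{1/2}\le C_1$, uniformly in $I$, $E$, $a$ and the means of the $w$'s.

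Call the bond $(j,j+1)$ weak if $C_1|a_j|^{1/2}\le1/2$. For $j<p$,
$$G_I(1,p)=-G_{[1,j]}(1,j)\,a_j\,G_I(j+1,p).$$
The last factor is the Green function of $A_{[j+1,\ell]}$, with $w_{j+1}$ shifted by an amount that depends only on $a$, $E$ and $w_1,\dots,w_j$. Split at the first weak bond and use induction. If there are $m$ weak bonds in $[1,p]$, we get $\EE_w|G_I(1,p)|^{1/2}\le C_12^{-m}$. Bonds are weak independently with probability at least $c$, so $\EE|G_I(1,p)|^{1/2}\le Ce^{-cp}$.

Let $\eta=e^{-c'\ell}$ with $c'$ small. By Gaussian tails, Fact \ref{fact:WM} and Markov's inequality, the following hold with probability $1-e^{-c\ell}$. The spectrum lies in $[-3\ell,3\ell]$, its gaps are at least $\eta$, and
$$\int_{-4\ell}^{4\ell}|G_I(1,p)|^{1/2}\,dE\le\eta^{10}\qquad\text{for all }p\ge\ell/10.$$
Let $\psi$ be a unit eigenvector and $\theta=|\psi(1)\psi(p)|$. The spectral decomposition shows that $|G_I(1,p)|\ge1$ when $E$ is within $\theta\eta/4$ of the eigenvalue. Hence $\theta\le2\eta^9$ for $p\ge\ell/10$. So if $|\psi(1)|>\eta$, then $\psi$ has at least $9/10$ of its mass on the sites $p<\ell/10$. At most $\ell/9$ orthonormal vectors can have this property. The same argument applies at the other end.
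\end{proof}

\subsection{Response to boundary fields}
Let $\ell=5q$ with $q$ an integer. Consider an interval $\Gamma$ of $m=\ell+2$ sites, relabelled $1,\dots,m$, and let $\xi=(a_1,\dots,a_{m-1},w_1,\dots,w_m)$. A simple eigenvalue of $A_\Gamma$ is locally a holomorphic function of $\xi$. Let $\mathfrak d$ be one of the operators $\partial_{w_1}$, $\partial_{w_m}$, $\partial_{w_1}\partial_{w_m}$. Let $\xi^*$ be obtained from $\xi$ by adding $10\ii\log n$ to $w_1$ and $w_m$.

\begin{lemma}\label{lem:block}
On $\mathcal K$, outside an event of probability $C\ell^2e^{-\ell}$, the following holds at the point $\xi^*$. From any set of at least $3\ell/4$ simple eigenvalues of $A_\Gamma$ one can select $q$ eigenvalues $\lambda_\sigma$, and one can select $q$ coordinates $\xi_j$, such that
$$|\det(\partial_{\xi_j}\mathfrak d\lambda_\sigma)_{j,\sigma}|\ge e^{-C\ell^3}.$$
\end{lemma}

\begin{proof}
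Let $p(E)=\det(E-A_\Gamma)$ and $m'=\lfloor m/2\rfloor$. We first show that the matrix $(\partial_{\xi_j}\mathfrak d\lambda_\sigma)$, taken over all $j$ and all $m$ eigenvalues, has rank at least $m'$ for generic $\xi$.

If $\mathfrak d=\partial_{w_1}$, then $\mathfrak d\lambda_\sigma=\psi_\sigma(1)^2$ for real $\xi$, where $\psi_\sigma$ is the unit eigenvector. The eigenvalues and these weights, which sum to one, are smooth coordinates on the Jacobi matrices with positive $a$; see \cite[Chapter 2]{Deift}. So the rank is $m-1$. The case $\partial_{w_m}$ is symmetric.

If $\mathfrak d=\partial_{w_1}\partial_{w_m}$, we use $(E-A_\Gamma)^{-1}(1,m)=\prod_ja_j/p(E)$. Second order perturbation theory gives
$$\mathfrak d\lambda_\sigma=\operatorname{Res}_{E=\lambda_\sigma}\frac{\prod_ja_j^2}{p(E)^2}=-\Big(\prod_ja_j^2\Big)r_\sigma,\qquad r_\sigma:=\frac{p''(\lambda_\sigma)}{p'(\lambda_\sigma)^3}.$$
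For generic $\xi$ the eigenvalues are local coordinates in place of $w$, since this is true at $a=0$. It is thus enough to find one point where the Jacobian of the rational map $(\lambda_\sigma)\mapsto(r_\sigma)$ has rank at least $m'$. Fix distinct $\lambda_1,\lambda_3,\dots$ and put $\lambda_{2i}=\lambda_{2i-1}+\delta_i$. Then $r_{2i}=\delta_i^{-3}c_i$, where $c_i$ is holomorphic and nonzero at $(\delta_1,\dots,\delta_{m'})=0$. When all $\delta_i=\delta\to0$, the matrix $\delta^4(\partial r_{2i}/\partial\delta_j)$ tends to an invertible diagonal matrix. This proves the claim about the rank.

We now make it quantitative. Implicit differentiation gives
$$p'(\lambda_\sigma)^5\,\partial_{\xi_j}\mathfrak d\lambda_\sigma=R_j(\lambda_\sigma,\xi),$$
where $R_j$ is a sum of boundedly many signed products of five partial derivatives of $p$. So $R_j$ has integer coefficients and degree at most $5m$. The sums
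$$\widehat R(j,i):=\sum_{\sigma=1}^mR_j(\lambda_\sigma,\xi)\lambda_\sigma^i=\tr\big(R_j(A_\Gamma,\xi)A_\Gamma^i\big),\qquad0\le i<m,$$
are integer polynomials in $\xi$ of degree at most $6m$. The matrix $\widehat R$ is the product of $(R_j(\lambda_\sigma,\xi))$ and a Vandermonde matrix. Hence one of its $m'\times m'$ minors $\mathcal P$ is a nonzero integer polynomial, of degree at most $3m^2$.

The polynomial $\xi\mapsto\mathcal P(\xi^*)$ has the same lexicographically leading term as $\mathcal P$, so that term has coefficient at least $1$ in modulus. A monic polynomial of degree $d$ in one variable is at least $\eta^d$ in modulus outside the $\eta$-neighbourhood of its roots. Condition on $u$, and apply this to one variable at a time with $\eta=e^{-\ell}$. We get $|\mathcal P(\xi^*)|\ge e^{-3m^2\ell}$ with probability at least $1-Cm^2e^{-\ell}$.

On $\mathcal K$, the numbers $R_j(\lambda_\sigma,\xi^*)$, $\lambda_\sigma^i$ and $p'(\lambda_\sigma)^5$ are at most $e^{\ell^2}$ in modulus. By the Cauchy--Binet formula, $(R_j(\lambda_\sigma,\xi^*))$ has an $m'\times m'$ minor of modulus at least $e^{-C\ell^3}$. At least $\ell/4-2\ge q$ of its columns belong to the given set of eigenvalues. Laplace expansion along $q$ of them yields a $q\times q$ minor of modulus at least $e^{-C\ell^3}$. Dividing its columns by $p'(\lambda_\sigma)^5$ finishes the proof.
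\end{proof}

\section{Nondegeneracy of the many-body spectrum}\label{sec:nondeg}

Call a pair of integers $(k,q)$ \emph{admissible} if
$$k\ge100,\qquad q\ge q_k:=\max(k^2\log^2n,\ n^{1/500}),\qquad6kq\le n.$$
This section proves the following.

\begin{proposition}\label{prop:nondeg}
For every admissible pair, the random point $x$ is $(k,q,q^{11})$-nondegenerate with probability at least $1-Cq^{-6}$. The invariant subspace is the $k$-particle sector.
\end{proposition}

Fix an admissible pair, restrict $H$ to $k$ particles, and set
$$\ell=5q,\qquad K=q^k,\qquad D=n^k,\qquad g=D^{-10},\qquad\kappa=D^{-100}.$$
Both $\ell^k$ and the dimension of the sector are at most $D$, and $D\ge n^{100}$.

Starting from site $1$, take consecutive blocks $\Gamma_b=[L_b,R_b]$, $1\le b\le k$, of $\ell+2$ sites each. Let $I_b=[L_b+1,R_b-1]$, $L_{k+1}=R_k+1$ and $I_{k+1}=[L_{k+1}+1,n]$. We call the sites $L_1,R_1,\dots,L_k,R_k,L_{k+1}$ boundary sites. Let $N_\partial$ count the particles on them, and let $P$ now denote the projection onto $\ker N_\partial$. On the range of $P$ we have $PHP=\sum_{b\le k+1}H_{I_b}$.

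For $\sigma\in[\ell]^k$, let $e_\sigma$ be the state with one particle in each $I_b$, $b\le k$, occupying the $\sigma_b$-th real unit eigenvector of $A_{I_b}$. It is an eigenvector of $PHP$. Its eigenvalue $E^0_\sigma$ is the sum of the $k$ one-particle eigenvalues.

\subsection{Eliminating rare events}

\begin{lemma}\label{lem:good}
There is an event $\mathcal E\subset\mathcal K$ with $\PP(\mathcal E)\ge1-Cn^{-10}$ on which:
\begin{enumerate}
\item the conclusion of Lemma \ref{lem:loc} holds for $I_1,\dots,I_k$;
\item the conclusion of Lemma \ref{lem:block} holds for $\Gamma_1,\dots,\Gamma_k$ and all three operators $\mathfrak d$;
\item $|u_{R_b}|\ge n^{-11}$ for all $b<k$;
\item for each $\sigma$, the other eigenvalues of $PHP$ on the range of $P$, counted with multiplicity, are at distance at least $g$ from $E_\sigma^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (4) needs an argument. By Fact \ref{fact:WM}, at a cost of $Cn^4g^{1/2}$ we may assume that $A_{I_1},\dots,A_{I_k}$ have all gaps at least $g^{1/2}$. Label the eigenvalues of $PHP$ by the particle number $n_b$ in each $I_b$, and by the position of the eigenvalue of $H_{I_b}$ in increasing order in that sector. There are at most $D^2$ pairs consisting of a $\sigma$ and a different label. For each pair we apply Lemma \ref{lem:flow} with $\theta_0=n^{-2}$.

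If $n_b\ne1$ for some $b\le k$, add $\theta$ to all $w_j$ in $I_b$. The difference of the two eigenvalues is affine in $\theta$, with slope of modulus $|n_b-1|\ge1$. Otherwise the second label is some $\sigma'$ with $\sigma'_b\ne\sigma_b$ for some $b$. Multiply all entries of $A_{I_b}$ by $1+\theta$. The difference is again affine in $\theta$. If the assumption on gaps holds for some $\theta$, the slope has modulus at least $g^{1/2}/2$. In both cases the difference is less than $g$ in modulus with probability at most $Cn^2g^{1/2}$. A union bound completes the proof.
\end{proof}

\subsection{A dissipative deformation}

The next lemma shows that a potential on the boundary sites controls all states that could resonate with $e_\sigma$.

\begin{lemma}\label{lem:regular}
Let $M$ be a complex symmetric matrix and $P$ a real orthogonal projection, with $PMP$ real and $\|PMP^\perp\|\le n^2$. Suppose that on the range of $P$, the matrix $PMP$ has a real unit eigenvector $e$ whose eigenvalue $E^0$ is at distance at least $g$ from all the others. Suppose also that $\|(M-E^0)e\|\le\kappa$. Put $Q=1-ee^T$, and call $M$ $\gamma$-regular if $\|Q(M-E^0)\psi\|\ge\gamma$ for all unit vectors $\psi\perp e$.
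\begin{enumerate}
\item If $\psi\perp e$ is a unit vector with $\|Q(M-E^0)\psi\|\le g/2$, then $\|P^\perp\psi\|^2\ge D^{-21}$.
\item If $\Im M\ge\eta P^\perp$ with $0<\eta\le1$, then $M$ is $\eta D^{-21}$-regular.
\item If $M$ is $\gamma$-regular, $\gamma\ge10\kappa$ and $\|M'-M\|\le\gamma/10$, then $M'$ has exactly one eigenvalue, counted with multiplicity, in the disc $|E-E^0|<\gamma/2$. For $M'=M$ this eigenvalue is within $3\kappa$ of $E^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections $P$ and $Q$ commute. Applying $P$ to $Q(M-E^0)\psi$ gives $g\|P\psi\|\le g/2+n^2\|P^\perp\psi\|$. Since $\|P\psi\|\ge1-\|P^\perp\psi\|$, we get $\|P^\perp\psi\|\ge g/(4n^2)$, which proves (1). Claim (2) follows from (1) and
$$\eta\|P^\perp\psi\|^2\le\Im\langle\psi,(M-E^0)\psi\rangle\le\|Q(M-E^0)\psi\|.$$
For (3), put $M_0=E^0ee^T+QMQ$, so that $\|M-M_0\|\le2\kappa$. For $0<s\le\gamma/2$, the only eigenvalue of $M_0$ in $|E-E^0|\le s$ is the simple eigenvalue $E^0$. On the boundary circle its resolvent has norm at most $1/s$. A perturbation of norm less than $s$ therefore preserves the number of eigenvalues inside. Take $s=\gamma/2$ and $s=3\kappa$.
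\end{proof}

Write $\alpha_b=a_{R_b}$ and $\beta_b=u_{R_b}$, $1\le b\le k$, for the couplings across the bond $(R_b,L_{b+1})$. For $\zeta\in\mathbb C$ define the map $\Phi_\zeta$ by
$$(\alpha_b,\beta_b)\mapsto(1+\zeta^2)(\alpha_b,\beta_b),\qquad w_j\mapsto w_j+10\zeta\log n\ \text{ on boundary sites}.$$
All other coordinates are unchanged. Thus $\Phi_0$ is the identity, and $\Phi_{\ii}$ decouples the blocks.

Fix $x\in\mathcal E$ and write $H_\zeta=H(\Phi_\zeta x)$. Call $\sigma$ \emph{localized} if all its $k$ eigenvectors are among those given by Lemma \ref{lem:loc}. The operators $PH_\zeta$ and $H_\zeta P$ do not depend on $\zeta$. For localized $\sigma$,
$$\|(H_\zeta-E^0_\sigma)e_\sigma\|\le2ke^{-c\ell}\log n\le\kappa,$$
because $\ell\ge k^2\log^2n$. So Lemma \ref{lem:regular} applies to $H_\zeta$ and $e_\sigma$. We call $\zeta$ $\gamma$-regular if $H_\zeta$ is $\gamma$-regular for every localized $\sigma$.

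On $\mathcal K$ we have $\pm(\alpha_bS_{R_b}+\beta_bN_{R_b}N_{L_{b+1}})\le2(N_{R_b}+N_{L_{b+1}})\log n$. Also $N_\partial\ge P^\perp$, and $|\Im\zeta^2|\le4\Im\zeta$ in the upper half of the disc $|\zeta|\le2$. Consequently
\begin{equation}\label{eq:dissipative}
\Im H_\zeta\ge(\Im\zeta)P^\perp\quad(|\zeta|\le2,\ \Im\zeta\ge0),\qquad\frac{dH_\zeta}{d\zeta}\ge P^\perp\quad(0\le\zeta\le1).
\end{equation}

Let $\mathcal R$ be the closed set of $D^{-30}$-regular points of $[0,1/q]$. We claim that
\begin{equation}\label{eq:R}
|[0,1/q]\setminus\mathcal R|\le2D^{-7}.
\end{equation}
Fix a localized $\sigma$. By \eqref{eq:dissipative}, each ordered eigenvalue of $Q(H_\zeta-E_\sigma^0)Q$ on $e_\sigma^\perp$ is a nondecreasing Lipschitz function of real $\zeta$. Almost everywhere its derivative is at least $\|P^\perp\psi\|^2$, for a corresponding unit eigenvector $\psi$. By Lemma \ref{lem:regular}(1) the derivative is at least $D^{-21}$ while the eigenvalue lies in $(-D^{-30},D^{-30})$. So it lies there on a set of measure at most $2D^{-9}$. Summing over eigenvalues and over $\sigma$ gives \eqref{eq:R}.

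Now let $\zeta$ be any $D^{-61}$-regular point and let $\sigma$ be localized. Lemma \ref{lem:regular}(3) defines a simple eigenvalue $E_\sigma$, the only one within $D^{-61}/2$ of $E^0_\sigma$. It is a holomorphic function of all couplings on the polydisc of radius $D^{-62}$ about $\Phi_\zeta x$. By Cauchy's estimate,
\begin{equation}\label{eq:upper}
K\,|TE_\sigma(\Phi_\zeta x)|_\infty\le KD^{62k}\le e^q
\end{equation}
for any choice of $\mathcal C_1,\dots,\mathcal C_k$.

\subsection{Initial estimate: decoupled blocks}

By \eqref{eq:dissipative} and Lemma \ref{lem:regular}(2), all $\zeta$ near $\ii$ are $D^{-61}$-regular.

\begin{lemma}\label{lem:initial}
For $x\in\mathcal E$ there are $K$ localized indices $\sigma$ and sets $\mathcal C_1,\dots,\mathcal C_k$ with the following property. Let $F(\zeta)$ be the determinant of the matrix with columns $TE_\sigma(\Phi_\zeta x)$. Then
$$\widetilde F(\zeta):=(\zeta-\ii)^{-(k-1)K}F(\zeta)$$
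is holomorphic at $\ii$, and $|\widetilde F(\ii)|\ge e^{-Cq^3K}$.
\end{lemma}

\begin{proof}
At $\Phi_{\ii}x$, the one-particle matrix of $\Gamma_b$ is the matrix of Lemma \ref{lem:block}. Apply Lemma \ref{lem:regular} to it, with the projection onto $I_b$. Each of the at least $3\ell/4$ localized eigenvalues of $A_{I_b}$ is within $3\kappa$ of a simple eigenvalue $\lambda_{b,\sigma_b}$ of this matrix, and these eigenvalues are distinct. By uniqueness, $E_\sigma=\sum_b\lambda_{b,\sigma_b}$ near $\Phi_{\ii}x$ as long as all $\alpha_b,\beta_b$ vanish.

Put $\mathfrak d_1=\partial_{w_{R_1}}$, $\mathfrak d_k=\partial_{w_{L_k}}$, and $\mathfrak d_b=\partial_{w_{L_b}}\partial_{w_{R_b}}$ for $1<b<k$. In each block, Lemma \ref{lem:block} selects $q$ localized values of $\sigma_b$ and a set $\mathcal C_b$ of $q$ coordinates. The matrix $M_b=(\partial_j\mathfrak d_b\lambda_{b,\sigma_b})$, evaluated at $\Phi_{\ii}x$, satisfies $|\det M_b|\ge e^{-C\ell^3}$. We use the $K$ indices $\sigma$ formed from the selected values.

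Consider the Taylor expansion of $TE_\sigma$ at $\Phi_{\ii}x$, and let $b<k$. The function $E_\sigma$ is even in $\alpha_b$, because conjugation by $\prod_{j\le R_b}Z_j$ changes the sign of $\alpha_b$ and nothing else. When $\alpha_b=\beta_b=0$, the chain splits into two parts that carry $b$ and $k-b$ particles. Then $E_\sigma=E^{\rm left}+E^{\rm right}$ is a sum of simple eigenvalues of the two parts. Hence $TE_\sigma=0$, since $T$ differentiates in both parts. So every monomial in the expansion of $TE_\sigma$ is divisible by $\beta_b$ or by $\alpha_b^2$, for each $b<k$. Therefore
\begin{equation}\label{eq:expansion}
TE_\sigma(\Phi_\zeta x)=(1+\zeta^2)^{k-1}\Big[\Big(\prod_{b<k}u_{R_b}\Big)T\partial_{\beta_1}\cdots\partial_{\beta_{k-1}}E_\sigma(\Phi_{\ii}x)+O(\zeta-\ii)\Big]
\end{equation}
as $\zeta\to\ii$.

When $\alpha_b=\beta_b=0$, the Riesz projection $\Pi$ of $E_\sigma$ is a tensor product. First order perturbation theory gives
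$$\partial_{\beta_b}E_\sigma=\tr(\Pi N_{R_b}N_{L_{b+1}})=\partial_{w_{R_b}}E^{\rm left}\cdot\partial_{w_{L_{b+1}}}E^{\rm right}.$$
Apply this at the first bond, then to $E^{\rm right}$ at the second bond, and so on. When all $\alpha_b,\beta_b$ vanish we obtain
$$\partial_{\beta_1}\cdots\partial_{\beta_{k-1}}E_\sigma=\prod_{b=1}^k\mathfrak d_b\lambda_{b,\sigma_b}.$$
So the vectors $T\partial_{\beta_1}\cdots\partial_{\beta_{k-1}}E_\sigma(\Phi_{\ii}x)$ in \eqref{eq:expansion} are the columns of $M_1\otimes\dots\otimes M_k$. It follows that $\widetilde F$ is holomorphic at $\ii$ and
$$|\widetilde F(\ii)|=\Big(\prod_{b<k}2|u_{R_b}|\Big)^K\prod_{b\le k}|\det M_b|^{K/q}\ge n^{-11kK}e^{-Ckq^2K}\ge e^{-Cq^3K}.\qedhere$$
\end{proof}

\subsection{Returning to real couplings}

The next lemma is a version of the two constants theorem, on a domain from which the resonances have been removed.

\begin{lemma}\label{lem:harmonic}
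For $x\in\mathcal E$, the compact set $\mathcal S=\{\zeta\in\mathcal R:|F(\zeta)|\le e^{-q^{10}K}\}$ has measure at most $Cq^{-7}$.
\end{lemma}

\begin{proof}
Assume that $\mathcal S$ is nonempty, and let
$$\Omega=\{|\zeta|<2,\ \Im\zeta>0\}\setminus\{\Im\zeta\le D^{-40},\ \dist(\Re\zeta,\mathcal S)\ge D^{-31}\}.$$
Every $\zeta\in\overline\Omega$ is $D^{-61}$-regular. If $\Im\zeta\ge D^{-40}$, this follows from \eqref{eq:dissipative} and Lemma \ref{lem:regular}(2). Otherwise $\zeta$ is within $2D^{-31}$ of a $D^{-30}$-regular point, and $\|dH_\zeta/d\zeta\|\le n^2$. Thus $\widetilde F$ is holomorphic near $\overline\Omega$. On $\partial\Omega$ we have $|\zeta-\ii|\ge1/2$, so \eqref{eq:upper} gives $\log|\widetilde F|\le2qK$ there. On $\mathcal S$ we have $\log|\widetilde F|\le-q^{10}K$.

Define harmonic functions on the upper half-plane by
$$\omega_+(\zeta)=\frac1\pi\int_{\mathcal S}\frac{\Im\zeta}{|\zeta-s|^2}\,ds,\qquad\omega(\zeta)=\omega_+(\zeta)-\omega_+(4/\bar\zeta).$$
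Then $\omega\le\omega_+\le1$, and $\omega$ vanishes on $|\zeta|=2$. The function $\omega_+$ tends to $0$ at real points outside $\mathcal S$, and $\omega_+\le D^{-9}$ on the removed set. Hence the subharmonic function
$$\log|\widetilde F|-2qK+q^{10}K(\omega-D^{-9})$$
has nonpositive upper limit at every point of $\partial\Omega$. By the maximum principle it is nonpositive at $\ii$. Since
$$\omega(\ii)=\frac1\pi\int_{\mathcal S}\Big(\frac1{1+s^2}-\frac4{16+s^2}\Big)ds\ge\frac{|\mathcal S|}5,$$
Lemma \ref{lem:initial} gives $|\mathcal S|\le Cq^{-7}+5D^{-9}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondeg}]
Let $x\in\mathcal E$ and $\zeta\in\mathcal R\setminus\mathcal S$. We check that $\Phi_\zeta x$ is $(k,q,q^{11})$-nondegenerate. The $E_\sigma$ are distinct because the $E^0_\sigma$ are $g$-separated. By Lemma \ref{lem:regular}(3), each is at distance at least $D^{-30}/4\ge e^{-q^{11}}$ from the rest of the spectrum.

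Let $d_j$ be the largest modulus of a $j\times j$ minor of $\mathbb M$. Then $d_j\le e^{qj}$ by \eqref{eq:upper}, and $d_K>e^{-q^{10}K}$. So for some $j>K-\lfloor K/\log n\rfloor$ we have $d_j/d_{j-1}\ge\exp(-2q^{10}\log n)$. Let $\mathbb M'$ attain $d_j$. Cramer's rule gives $\|(\mathbb M')^{-1}\|_{\infty\to\infty}\le K\exp(2q^{10}\log n)\le e^{q^{11}}$, as required.

The maps $\Phi_\zeta$, $0\le\zeta\le1/q$, change $4k+1$ coordinates. They satisfy the assumptions of Lemma \ref{lem:flow}, because $q\ge100k\log^2n$. By \eqref{eq:R} and Lemma \ref{lem:harmonic}, the probability that $x$ fails to be nondegenerate is at most
$$\PP(\mathcal K^c)+C\PP(\mathcal E^c)+Cq(D^{-7}+q^{-7})\le Cq^{-6}.\qedhere$$
\end{proof}

\section{Short times and completion of the proofs}\label{sec:end}

\subsection{The small ball estimate}

\begin{proof}[Proof of Theorem \ref{thm:smallball}]
Let $\mathcal G$ be the event that $x\in\mathcal K$ and that the conclusion of Proposition \ref{prop:nondeg} holds for every admissible pair. Then
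$$\PP(\mathcal G^c)\le n^{-10}+C\sum_{q\ge n^{1/500}}q^{1/2}q^{-6}\le n^{-c}.$$

Given $t\in\mathcal T$, put $L=20\log t$. Let $k$ be the largest integer with $q_k^k\le L$, and let $q=\lceil L^{1/k}\rceil$. Then $q\ge q_k$ and $L\le q^k\le2L$. Also $100\le k\le Cn^{1/3}/\log n$, and $q\le2q_{k+1}^{1+1/k}$ by the maximality of $k$. If $k\le\log n$, this gives $q\le n^{1/100}$. If $k>\log n$, it gives $q\le Cq_{k+1}$, and so $kq\le Cn/\log n$. In both cases $(k,q)$ is admissible.

Theorem \ref{thm:phases} applies with $\Lambda=q^{11}\le K^{1/4}$. Tile $\RR^{3n-2}$ by cubes of side $e^{-\Lambda^2}$. A cube that meets $\mathcal G$ contains a nondegenerate point, and the density of $x$ varies on it by a factor of at most $2$. Summing over these cubes bounds the probability in the theorem by $2t^{-5}$.
\end{proof}

\subsection{Short times}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:complexity} covers $t\in\mathcal T$. It remains to treat $C/n\le t\le\exp(n^{1/4})$, and we may work on $\mathcal K$.

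Let $\delta=(\sqrt2-\epsilon)/4$. A \emph{witness} for $(t,\varphi)$ is a unit vector $\psi$ and a real number $E$ with
$$\|(H-E)\psi\|\le\delta/t,\qquad\cos(tE+\varphi)\le0.$$
A witness shows that $\|U_t-e^{\ii\varphi}\|\ge\sqrt2-\delta$. So it suffices to find witnesses on a grid with spacing $\delta n^{-2}$ in $t$ and $\delta$ in $\varphi$. We will use that the triples $(a_{j-1},a_j,w_j)$, for even $j<n$, are independent.

\emph{Case 1: $C/n\le t\le1$.} With probability $1-e^{-cn}$, at least $cn$ even sites satisfy $|a_{j-1}|,|a_j|\le\delta/20$ and $w_j\in[1,2]$. Let $\psi_p$ be the basis state with particles on the first $p$ of them, and let $E_p$ be the sum of their $w_j$. Then $\|(H-E_p)\psi_p\|\le p\delta/10$. The numbers $tE_p$ increase in steps between $t$ and $2<\pi$. So for every $\varphi$ there is a witness with $p\le8/t\le cn$.

\emph{Case 2: $1\le t\le n^{1/3}$.} For each even $j$, with probability at least $c/t^2$ we have $|a_{j-1}|,|a_j|\le\delta/(2t)$ and $\cos(tw_j+\varphi)\le0$. One particle at $j$ is then a witness. So a given grid point has no witness with probability at most $\exp(-cn^{1/3})$, and there are polynomially many grid points.

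\emph{Case 3: $n^{1/3}\le t\le\exp(n^{1/4})$.} Condition on $u$, and take $\ell=\lfloor\sqrt n\rfloor$ disjoint intervals $I$ of $\ell$ sites each. The matrices $A_I$ are independent. Let $\bar w$ be the average of the $w_j$, $j\in I$, weighted by their inverse variances. It is Gaussian with variance at least $c/\ell\ge t^{-2}$, and it is independent of $A_I-\bar w$.

With probability at least $1/2$, Lemma \ref{lem:loc} gives an eigenvector that is at most $e^{-c\ell}$ at both ends of $I$. Choose it as a function of $A_I-\bar w$. Given $A_I-\bar w$, its eigenvalue $E$ is $\bar w$ plus a constant, so $\cos(tE+\varphi)\le0$ with probability at least $c$. On $\mathcal K$ this yields a witness, since $2e^{-c\ell}\log n\le\delta/t$. All intervals fail with probability at most $e^{-c\sqrt n}$, while the grid has at most $Cn^2\exp(n^{1/4})$ points.
\end{proof}

\subsection{Breaking the symmetry}

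\begin{proof}[Proof of Theorem \ref{thm:perturb}]
If $\log t\le n^{49}$, then $\|e^{-\ii t(H+V)}-U_t\|\le t\|V\|=o(1)$. In this range we apply the results for $H$ with a slightly larger $\epsilon$.

For larger $t$, apply Lemma \ref{lem:flow} to the shift of all $w_j$ by $\theta\in[0,n^{-2}]$. On $\mathcal K$, outside an event of probability $Cn^24^{-n}$, eigenvalues of $H$ with different particle numbers differ by at least $16^{-n}$. Remove this event from $\mathcal G$. Then for each admissible pair, the eigenvalues $E_\sigma$ are at distance at least $e^{-\Lambda_1}$ from the rest of the full spectrum, where $\Lambda_1=n^{11}$.

They continue to holomorphic eigenvalues of $H(x')+zV$ for $|x'-x|_\infty\le e^{-\Lambda_1}/(12n)$ and $\|zV\|\le e^{-\Lambda_1}/8$. By the Schwarz lemma, their values at $z=0$ and $z=1$ differ by at most $8e^{\Lambda_1}\|V\|$. By Cauchy's estimate, the entries of $\mathbb M$ change by at most $\exp(-n^{49})$. So $x$ is $(k,q,n^{12})$-nondegenerate for the family $H(\cdot)+V$ on the whole space.

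When $\log t\ge n^{49}$ we have $n^{12}\le K^{1/4}$, so Theorem \ref{thm:phases} applies with $\Lambda=n^{12}$. The proofs of Theorems \ref{thm:smallball} and \ref{thm:complexity} now go through for $H+V$ in this range, and the latter also excludes recurrences there.
\end{proof}

\end{document}
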